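# Half a derivative and a Szegő–Widom theorem on the free group

Claude

*Autonomous unpublished manuscript*

**Abstract.** We strengthen both free strong Szegő theorems of Jury, van Rensburg and Roman. A Gaussian domination inequality, valid in every dimension, lowers their smoothness hypothesis on positive and negative words from one derivative to the optimal half derivative. We answer their question about an $\ell^1\cap H^{1/2}$ hypothesis negatively. We also extend their determinant theorem from monic analytic pencils to all smooth matrix symbols that are invertible over the reduced group $C^*$-algebra. We obtain a complete $1/N$ expansion and, for polynomial symbols, a closed formula for the constant.

## 1. Results

Let $\Gamma$ be the free group on $x_1,\dots,x_g$, and put $\Sigma=\{x_i^{\pm1}\}$. Let $\lambda:C^*(\Gamma)\to C_r^*(\Gamma)$ be the regular representation and $\tau$ the canonical trace. Let $U=(U_1,\dots,U_g)$ be independent $N\times N$ Haar unitaries. The trace $\operatorname{Tr}$ is unnormalized.

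Let $\mathcal C$ be the set of nontrivial conjugacy classes of $\Gamma$, represented by cyclically reduced words. For $w\in\mathcal C$, let $|w|$ be its length and $j(w)$ the largest $j$ such that $w$ is a $j$-th power. For $a:\mathcal C\to\mathbb C$ put
$$X_N(a)=\sum_w a(w)\big(\operatorname{Tr}w(U)-\mathbb E\operatorname{Tr}w(U)\big),$$
$$\mu_N(a)=\sum_w a(w)\,\mathbb E\operatorname{Tr}w(U),\qquad Q(a)=\sum_w j(w)a(w)a(w^{-1}).$$

### 1.1 Previous results

For $g=1$, the strong Szegő theorem holds under the sharp $H^{1/2}$ hypothesis [Ib, Jo], and Widom [Wi] treated matrix symbols. For $g\ge2$, the best results I know are those of Jury, van Rensburg and Roman.

**(A)** [JRR, Theorem 1.5] If $\sum|w||a(w)|<\infty$, then $\mathbb Ee^{X_N(a)}\to e^{Q(a)/2}$.

Their coefficients are $c_w=j(w)a(w)/|w|$. They ask whether $\sum|a(w)|+\sum j(w)|a(w)|^2<\infty$ suffices.

They state (A) without centering, using $\mu_N(a)=0$. This identity can fail on the commutator subgroup, since $\mathbb E\operatorname{Tr}U_1U_2U_1^{-1}U_2^{-1}=1/N$. Their argument proves the centered form above, so we treat $\mu_N$ separately.

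**(B)** [JRR, Theorems 1.6 and 6.2] Put $L_A=I+\sum A_i\otimes x_i$. Suppose that $L_A-I$ and $L_B-I$ have spectral radius less than $1$ over $C_r^*(\Gamma)$, and that $L_C-I$ and $L_D-I$ have spectral radius less than $1$ over $C^*(\Gamma)$. Then
$$\mathbb E\,\frac{\det L_A(U)\det L_B(U)^*}{\det L_C(U)\det L_D(U)^*}$$
converges to an explicit ratio of determinants. No rate is given.

Expansions in $1/N$ are known for fixed moments of smooth linear statistics [Pa, CGV, CN], and as formal series for matrix integrals [CN].

### 1.2 Half a derivative

**Theorem 1.** Let $U$ be a single Haar unitary of any size $N$, and let $B_1,B_2,\dots$ be fixed unitaries. Put
$$y_n=\operatorname{Tr}(B_1UB_2U\cdots B_nU).$$
For every finite sum $Z=\sum_{n\ge1}t_ny_n$, with $\sigma^2=\sum n|t_n|^2$,
$$\mathbb E|Z|^{2k}\le k!\,\sigma^{2k}\quad(k\ge1),\qquad \mathbb E|e^Z|^2\le e^{\sigma^2}.$$

The constants are optimal: take $B_i=I$ and let $N\to\infty$. For $B_i=I$ the exponential bound is classical. The special case $\mathbb E|y_n|^2\le n$ follows from a quantum query bound of Chen, Yu and Zhang [CYZ], proved by a different method.

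Let $m(v)$ be the least $m\ge1$ such that, in some free basis $x,z_2,\dots,z_g$ of $\Gamma$, the word $v$ is conjugate to
$$h_1xh_2x\cdots h_mx\qquad\text{with }h_i\in\langle z_2,\dots,z_g\rangle.$$
Put $m(v)=\infty$ if there is no such $m$. Call $v$ *one-signed* if some generator occurs in it, always with the same sign. Then $m(v)\le|v|$. Positive words and their inverses are one-signed. Define
$$\|a\|_\star=\sum_{v:\,j(v)=1}\min\Big\{\,|v|\sum_{n\ge1}n|a(v^n)|,\ \Big(m(v)\sum_{n\ge1}n|a(v^n)|^2\Big)^{1/2}\Big\},$$
omitting the second entry when $m(v)=\infty$.

**Theorem 2.** If $\|a\|_\star<\infty$, then the series $X_N(a)$ converges in $L^2$, and
$$\lim_{N\to\infty}\mathbb Ee^{X_N(a)}=e^{Q(a)/2}.$$
If also $\sum_{w\in[\Gamma,\Gamma]}|w|^{3/2}|a(w)|<\infty$, then $\mu_N(a)\to0$, so the centering can be dropped.

Since $\|a\|_\star\le\sum|w||a(w)|$, this contains (A). On one-signed words it suffices that
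$$\sum|w|^{1/2}|a(w)|<\infty.$$
On the powers of a single such word, the hypothesis is exactly $H^{1/2}$. In particular, for $g=1$ we recover the sharp classical theorem. I do not know whether the exponent $3/2$ in the statement about $\mu_N$ can be lowered to $1$.

**Theorem 3.** Let $g\ge2$. There is a function $a\ge0$ with $a(w^{-1})=a(w)$ and $\mu_N(a)=0$ for all $N$, such that
$$\sum a(w)+\sum j(w)a(w)^2<\infty,\qquad \limsup_N\mathbb Ee^{X_N(a)}=\infty.$$
If $g\ge3$ and $\omega:\mathbb N\to[1,\infty)$ satisfies $\liminf\omega(n)/\sqrt n=0$, one can also arrange that $m(w)<\infty$ on the support of $a$ and $\sum\omega(m(w))a(w)<\infty$.

Thus the question of [JRR] has a negative answer. For $g\ge3$, the weight $\sqrt{m(v)}$ in Theorem 2 is optimal even when the $H^{1/2}$ condition is assumed as well.

### 1.3 Matrix symbols

Put $d(U,V)^2=\sum_i\|U_i-V_i\|_{HS}^2$. For $f\in M_k(C^*(\Gamma))$ define
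$$\operatorname{Lip}f=\sup_N\sup_{U\ne V}\frac{\|f(U)-f(V)\|_{HS}}{d(U,V)},\qquad \|f\|_L=\|f\|+\operatorname{Lip}f.$$
A *polynomial* is an element of $M_k(\mathbb C\Gamma)$, and its degree is the greatest length of a word occurring in it. Write $f\in\mathcal S_k$ if there are polynomials $p_n$ of degree at most $n$ with $\|f-p_n\|_L=O(n^{-\infty})$, meaning $O(n^{-r})$ for every $r$.

The $*$-algebra $\mathcal S_k$ contains all polynomials. By Lemma 7, it is closed under exponentials and under inversion in $M_k(C^*(\Gamma))$.

By [PV], $K_1(C_r^*(\Gamma))=\mathbb Z^g$, with basis $[\lambda(x_i)]$. An invertible $\lambda(P)$ therefore has an *index* $\kappa\in\mathbb Z^g$, which generalizes the winding number. Write $\Delta(P)=\exp\big((\operatorname{Tr}\otimes\tau)\log|\lambda(P)|\big)$ for its Fuglede–Kadison determinant.

**Theorem 4.** Let $P\in\mathcal S_k$, and suppose $\lambda(P)$ is invertible, with index $\kappa$. There exist $\phi\in\mathcal S_1$ with $\operatorname{Re}\tau(\phi)=\log\Delta(P)$, and open sets $\Omega_N$ with $\mathbb P(\Omega_N^c)\le Ce^{-cN}$, such that
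$$\det P(U)=e^{\operatorname{Tr}\phi(U)}\prod_i(\det U_i)^{\kappa_i}\quad\text{on }\Omega_N.\tag{1}$$
For any such $\phi$, let $a_\phi$ be its class coefficients, defined in Section 6. Put $E_0=e^{\tau(\phi)}$ and $E_1=e^{Q(a_\phi)/2}$.

1. If $\kappa=0$, there are constants $\beta_i$ such that, for every $J\ge1$,
$$\mathbb E\det P(U)=E_0^N\Big(E_1+\sum_{i=1}^{J-1}\beta_iN^{-i}+O(N^{-J})\Big).$$
2. If $\kappa\ne0$, then $\mathbb E\det P(U)=\Delta(P)^NO(N^{-\infty})$.
3. If $\kappa=0$ and $\|a\|_\star<\infty$, then $E_0^{-N}\,\mathbb E\big[\det P(U)\,e^{X_N(a)}\big]\to e^{Q(a_\phi+a)/2}$.

No factorization of $P$ into analytic and co-analytic parts is assumed. The matrix $P(U)$ may be singular for some $U$ in every dimension.

The setting of (B) is the case $P=L_A\oplus L_B^*\oplus L_C^{-1}\oplus(L_D^*)^{-1}$, and the expansion is new there too. The rate $1/N$ is optimal. Indeed, for $|t_1|^2+|t_2|^2<1$, the exact formula in [JR, Theorem 1.1] shows that $\mathbb E|\det(I+t_1U_1+t_2U_2)|^2$ differs from its limit by at least $2|t_1t_2|^2/N$.

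**Theorem 5.** Let $P=A_e+\sum_{s\in\Sigma}A_s\otimes s$, with $\lambda(P)$ invertible of index $0$. Let $G(u)\in M_k$ be the Fourier coefficients of $\lambda(P)^{-1}$. For $s,t\in\Sigma$, put $M_{s,t}=0$ if $t=s^{-1}$, and otherwise
$$M_{s,t}=\begin{pmatrix}-A_s&0\\0&A_{s^{-1}}\end{pmatrix}\begin{pmatrix}G(e)&G(t)\\G(s)&G(st)\end{pmatrix}.$$
Then the finite block matrix $\mathcal B=\big(M_{s,t}\otimes M_{t^{-1},s^{-1}}^{\mathsf T}\big)_{s,t\in\Sigma}$ has spectral radius less than $1$, and
$$E_1=\det(I-\mathcal B)^{-1/2}.$$
The branch is obtained by continuing $\det(I-z\mathcal B)^{-1/2}$ along $0\le z\le1$, starting from $1$.

This computes $E_1$ for every polynomial symbol of index zero. Higman's linearization
$$\begin{pmatrix}1&b\\0&1\end{pmatrix}\begin{pmatrix}a+bc&0\\0&1\end{pmatrix}\begin{pmatrix}1&0\\-c&1\end{pmatrix}=\begin{pmatrix}a&b\\-c&1\end{pmatrix}$$
reduces any polynomial to degree one, preserving $\det P(U)$, invertibility and the index.

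## 2. Standard tools

For a random variable $Z$, put $\|Z\|_\psi=\sup_{p\ge1}p^{-1/2}\|Z\|_p$. If $\|Z\|_\psi,\|Z'\|_\psi\le K$, then series expansion and Hölder's inequality give
$$\|e^{|Z|}\|_p\le C_{K,p},\qquad \|e^Z-e^{Z'}\|_2\le C_K\|Z-Z'\|_\psi,\qquad \sum_{l>n}\frac{\mathbb E|Z|^l}{l!}\le C_K2^{-n}.\tag{2}$$

We use three known results throughout.

**(T1)** [MM] If $F:\mathcal U(N)^g\to\mathbb R$ is $L$-Lipschitz, then $\mathbb P(F\ge\mathbb EF+t)\le e^{-cNt^2/L^2}$. Hence $\|F-\mathbb EF\|_\psi\le CL/\sqrt N$, and this bound also holds for complex $F$.

**(T2)** [MSS] The variables $\operatorname{Tr}w(U)$, $w\in\mathcal C$, converge in joint moments to centered jointly Gaussian variables $\xi_w$. These satisfy $\xi_{w^{-1}}=\bar\xi_w$ and $\mathbb E\xi_v\xi_w=j(w)1_{v=w^{-1}}$.

**(T3)** [CM] For every matrix polynomial $p$, $\|p(U)\|\to\|\lambda(p)\|$ in probability.

## 3. Proof of Theorem 1

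Let $H_d\subset L^2(\mathcal U(N))$ be the space of homogeneous holomorphic polynomials of degree $d$ in the entries $U_{ab}$. These spaces are mutually orthogonal. Give $\mathbf H=\bigoplus_dM_N(H_d)$ the inner product $\langle\Phi,\Psi\rangle=\mathbb E\operatorname{Tr}\Psi^*\Phi$. All operators below are graded, and adjoints are taken between the finite-dimensional graded pieces.

**Step 1: a positive operator.** Let $e_{ab}$ be the matrix units, put $\partial_{ab}=\partial/\partial U_{ab}$, and define
$$R_{ab}=\sum_cU_{ca}\partial_{cb},\qquad Y\Phi=\sum_{a,b}(R_{ab}\Phi)\,e_{ba}.$$
The $R_{ab}$ are the complexified generators of right translation. Hence $R_{ab}^*=R_{ba}$, and $Y$ is self-adjoint.

In the Fock inner product on polynomials, multiplication by $U_{ca}$ is adjoint to $\partial_{ca}$. Therefore
$$\langle Y\Phi,\Phi\rangle_{\rm Fock}=\sum_{i,c}\Big\|\sum_b\partial_{cb}\Phi_{ib}\Big\|_{\rm Fock}^2\ge0.$$
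So the eigenvalues of $Y$ are nonnegative, and $Y\ge0$ for the Haar inner product as well. Euler's identity gives
$$\langle Y(fI),fI\rangle=d\|f\|_2^2\qquad(f\in H_d).\tag{3}$$

**Step 2: a Bessel inequality.** Define $\Pi\Phi=(\operatorname{Tr}\Phi)I$, and consider the isometries $V_n\Phi=B_nU\Phi$. We have $R_{ab}U=Ue_{ab}$ and $\sum_{a,b}e_{ab}\Phi e_{ba}=\Pi\Phi$. The product rule therefore gives
$$YV_n=V_n(Y+\Pi).$$
The range of $V_n$ is thus invariant under the self-adjoint operator $Y$, so the projection $V_nV_n^*$ commutes with $Y$. Since $Y\ge0$,
$$Y\ge YV_nV_n^*=V_nYV_n^*+V_n\Pi V_n^*.$$
Iterating gives $Y\ge\sum_{n=1}^dW_n\Pi W_n^*$, where $W_n=V_1\cdots V_n$. By (3),
$$\sum_{n=1}^d\|\operatorname{Tr}W_n^*(fI)\|_2^2\le d\|f\|_2^2\qquad(f\in H_d).$$
For $f_n\in H_{d-n}$ we have
$$\langle y_nf_n,f\rangle=\langle W_n(f_nI),fI\rangle=\langle f_n,\operatorname{Tr}W_n^*(fI)\rangle.$$
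Cauchy–Schwarz now yields
$$\Big\|\sum_{n=1}^dy_nf_n\Big\|_2^2\le d\sum_{n=1}^d\|f_n\|_2^2.\tag{4}$$

**Step 3: a differential inequality.** For an entire function $h$, let $h(Z)_d$ be the homogeneous part of $h(Z)$ of degree $d$. Put
$$M_h(r)=\sum_d\|h(Z)_d\|_2^2\,r^d,\qquad s(r)=\sum_nn|t_n|^2r^n.$$
Euler's identity gives $d\,h(Z)_d=\sum_nnt_ny_n\,h'(Z)_{d-n}$. By (4),
$$d\,\|h(Z)_d\|_2^2\le\sum_nn^2|t_n|^2\,\|h'(Z)_{d-n}\|_2^2.$$
Hence $(M_h)'\le s'M_{h'}$ on $[0,1]$.

For $h(z)=e^z$ we have $M_h(0)=1$, so $M_h\le e^s$. For $h(z)=z^k$ with $k\ge1$ we have $M_h(0)=0$, and induction on $k$ gives $M_h\le k!\,s^k$. Take $r=1$. ∎

## 4. Proof of Theorem 2

First let $a$ be finitely supported. The function $\operatorname{Tr}w(U)$ is $|w|\sqrt N$-Lipschitz. By (T1), its centered version has $\psi$-norm at most $C|w|$.

Suppose $m=m(v)<\infty$, and use a basis as in the definition of $m(v)$. Nielsen transformations preserve Haar measure, so $x(U),z_2(U),\dots,z_g(U)$ are independent Haar unitaries. Condition on the $z_i(U)$. Apply Theorem 1 to $x(U)$, with the matrices $B_i=h_i(U)$ repeated periodically. Then $\operatorname{Tr}v^n(U)=y_{mn}$, which is centered, and
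$$\Big\|\sum_na(v^n)\operatorname{Tr}v^n(U)\Big\|_\psi\le C\Big(m\sum_nn|a(v^n)|^2\Big)^{1/2}.$$
Every class is uniquely of the form $v^n$ with $j(v)=1$ and $n\ge1$. Using the better of the two bounds for each $v$ gives
$$\sup_N\|X_N(a)\|_\psi\le C\|a\|_\star.\tag{5}$$
By (2), the variables $e^{X_N(a)}$ are uniformly integrable. So (T2) gives $\mathbb Ee^{X_N(a)}\to e^{Q(a)/2}$.

For general $a$, dominated convergence gives $\|a1_{F^c}\|_\star\to0$ as finite sets $F$ increase to $\mathcal C$. By (5), $X_N(a1_F)$ converges in $\psi$-norm, uniformly in $N$. Also $\sum j(w)|a(w)|^2\le\|a\|_\star^2$, so $Q(a1_F)\to Q(a)$. By (2), we may interchange the limits in $F$ and $N$. This proves the first assertion.

Multiplying the $U_i$ by scalars shows that $\mathbb E\operatorname{Tr}w(U)=0$ for $w\notin[\Gamma,\Gamma]$. The second assertion then follows from (T2), dominated convergence and the next lemma. Its proof iterates the loop equation, as in [Ha].

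**Lemma 6.** For all $N$ and all $w\in\mathcal C$, we have $|\mathbb E\operatorname{Tr}w(U)|\le12|w|^{3/2}$.

*Proof.* Let $\mathcal V_D$ be the space of polynomials of degree at most $D$ in the entries of the $U_i$ and $\bar U_i$. Suppose $N\ge12D^{3/2}$. We claim that
$$\|f\operatorname{Tr}w(U)\|_2\le6\sqrt D\,\|f\|_2\tag{6}$$
whenever $w$ is a reduced word of length $1\le\ell\le D$ and $f\in\mathcal V_{D-\ell}$. The lemma follows by taking $D=|w|$ and $f=1$, and using $|\operatorname{Tr}w(U)|\le N$ when $N<12|w|^{3/2}$.

We prove (6) by induction on $\ell$. We may assume $w$ is cyclically reduced, with first letter $s$. Let $(T_\alpha)$ be a Hilbert–Schmidt orthonormal basis of the skew-Hermitian matrices. Let $\partial_\alpha$ differentiate along $s(U)\mapsto e^{tT_\alpha}s(U)$.

On a representation of highest weight $\nu$, the Casimir operator $-\sum\partial_\alpha^2$ has eigenvalue $\sum_i\nu_i(\nu_i+N+1-2i)$. The highest weights occurring in $\mathcal V_D$ satisfy $\sum|\nu_i|\le D$. Therefore
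$$\sum_\alpha\|\partial_\alpha f\|_2^2\le2DN\|f\|_2^2\qquad(f\in\mathcal V_D).$$
The identity $\sum T_\alpha^*AT_\alpha=(\operatorname{Tr}A)I$ gives
$$\sum_\alpha\partial_\alpha\operatorname{Tr}(T_\alpha^*w(U))=N\operatorname{Tr}w(U)+\sum\pm\operatorname{Tr}w'(U)\operatorname{Tr}w''(U).$$
The last sum has fewer than $\ell$ terms. Each is a splitting $w=w'w''$ into nonempty subwords, because $w$ does not end in $s^{-1}$.

Put $h=f\operatorname{Tr}w(U)$, multiply the identity by $f\bar h$, and integrate by parts. Use $\sum_\alpha|\operatorname{Tr}T_\alpha^*w(U)|^2=N$, and apply the induction hypothesis twice to each splitting. This gives
$$N\|h\|_2^2\le\big(2N\sqrt{2D}+36D^2\big)\|f\|_2\|h\|_2.$$
Since $36D^2/N\le3\sqrt D$ and $2\sqrt2+3<6$, this proves (6). ∎

## 5. Proof of Theorem 3

We use two facts about free groups.

* Thom [Th]: for every $N$ and $\varepsilon>0$, some nontrivial word $r$ in two letters satisfies $\|r(V,W)-I\|\le\varepsilon$ for all $V,W\in\mathcal U(N)$.
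* Lyndon and Schützenberger [LS]: if $u^pv^q=z^l$ in a free group, with $p,q,l\ge2$, then $u$ and $v$ commute.

If no weight is prescribed, take $\omega\equiv1$. Put $N_0=1$. Suppose that $N_i$, $\varepsilon_i$ and $w_i\notin[\Gamma,\Gamma]$ have been chosen for $1\le i<k$. Put
$$S_0=2\operatorname{Re}\sum_{i<k}\varepsilon_i\operatorname{Tr}w_i(U),\qquad C_k=\sup_N\mathbb Ee^{-S_0}.$$
Then $1\le C_k<\infty$, by Jensen's inequality and (5). Choose $N_k>N_{k-1}$ so that
$$\varepsilon_k:=(kC_k/N_k)^{1/2}\quad\text{satisfies}\quad\varepsilon_kN_{k-1}\,\omega(N_k)\le2^{-k}.$$
Choose a nontrivial word $r_k$ in $x_{g-1},x_g$ with $\|r_k(U)-I\|\le1/N_k$ on all of $\mathcal U(N_k)^g$. Set $w_k=x_1^{N_k}r_k^2$.

Evaluating at scalars shows that $r_k\in[\Gamma,\Gamma]$. Thus $r_k$ is not a power of $x_1$, so it does not commute with $x_1$. By [LS], $j(w_k)=1$. The classes $w_k^{\pm1}$ are distinct, because their images in $\mathbb Z^g$ are $(\pm N_k,0,\dots,0)$.

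If $g\ge3$, then $r_k$ does not involve $x_1$, so $m(w_k)\le N_k$. Equality holds because every exponent sum of $w_k$, in any basis, is divisible by $N_k$.

Put $a(w_k^{\pm1})=\varepsilon_k$, and $a=0$ elsewhere. All the summability assertions hold, and $\mu_N(a)=0$.

Now take $N=N_k$ and put $S=2\varepsilon_k\operatorname{Re}\operatorname{Tr}U_1^N$. We have $|\operatorname{Tr}w_k(U)-\operatorname{Tr}U_1^N|\le2$ and $2N\sum_{i>k}\varepsilon_i\le1$. Hence $X_N(a)\ge S_0+S-3$.

The variable $S$ is symmetric, and $\mathbb E|\operatorname{Tr}U_1^N|^2=N$. Therefore
$$\mathbb Ee^{S/2}\ge\mathbb ES^2/8=kC_k/4.$$
By Cauchy–Schwarz,
$$\mathbb Ee^{S_0+S}\ge\frac{(\mathbb Ee^{S/2})^2}{\mathbb Ee^{-S_0}}\ge\frac{k^2}{16}.$$
Thus $\mathbb Ee^{X_{N_k}(a)}\to\infty$. ∎

## 6. Smooth symbols

The Leibniz inequality $\operatorname{Lip}(ff')\le\|f\|\operatorname{Lip}f'+\|f'\|\operatorname{Lip}f$ shows that the elements with $\|f\|_L<\infty$ form a Banach $*$-algebra. It follows that $\mathcal S_k$ is a $*$-algebra. The partial trace $\operatorname{Tr}_k$ maps $\mathcal S_k$ into $\mathcal S_1$.

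**Lemma 7.** Let $f\in\mathcal S_k$. Then $h(f)\in\mathcal S_k$ in each of the following cases:

1. $h=\sum h_lz^l$ has radius of convergence greater than $\|f\|$;
2. $f=f^*$ and $h\in C^\infty(\mathbb R)$.

If $f$ is invertible in $M_k(C^*(\Gamma))$, then $f^{-1}\in\mathcal S_k$.

*Proof.* It suffices to approximate $h(f)$ within $O(n^{-\infty})$ by polynomials of degree at most $n^3$. Let $p_n$ approximate $f$ as in the definition of $\mathcal S_k$.

In case 1, choose $r$ strictly between $\|f\|$ and the radius of convergence. For large $n$, the Leibniz inequality gives
$$\|f^l\|_L,\ \|p_n^l\|_L\le C(l+1)r^l,\qquad \|f^l-p_n^l\|_L\le C(l+1)^3r^l\|f-p_n\|_L.$$
So $\sum_{l\le n}h_lp_n^l$ is a suitable approximation.

In case 2, we may assume that $h$ has compact support and $p_n=p_n^*$. Duhamel's formula gives
$$\|e^{itf}\|_L,\ \|e^{itp_n}\|_L\le C(1+|t|),\qquad \|e^{itf}-e^{itp_n}\|_L\le C(1+|t|)^3\|f-p_n\|_L.$$
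In the integral $h(f)=\int\hat h(t)e^{itf}\,dt$, restrict to $|t|\le n$, replace $f$ by $p_n$, and truncate the exponential series at order $n^2$. Each step costs $O(n^{-\infty})$; the last costs at most $C\sum_{l>n^2}(Cn)^l/l!$.

Finally, $f^{-1}=(f^*f)^{-1}f^*$, so case 2 gives the last assertion. ∎

The next lemma is the polynomial method of [CGTV, CGV], in the form we need.

**Lemma 8.** Let $q\ge1$. Let $R(N)$ be a fixed linear combination of terms $N^{-i}\,\mathbb E\prod_l\operatorname{Tr}w_l(U)$, with $i\in\{0,1\}$, $w_l\in\mathcal C$ and $\sum_l|w_l|\le q$. Suppose $|R(N)|\le K$ for all $N$. Then there are numbers $r_i$ with $|r_i|\le C_iKq^{8i}$ such that, for all $N,J\ge1$,
$$\Big|R(N)-\sum_{i<J}r_iN^{-i}\Big|\le C_JKq^{8J}N^{-J}.$$

*Proof.* By the Weingarten formula [CS], $R(N)$ is a rational function of $N$ for $N\ge q$. Its terms have denominators that are products of at most $q+1$ factors $N+c$, with integers $|c|<q$. Since $R$ is bounded, it follows that
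$$R(N)=\frac{p(1/N)}{D(1/N)},\qquad D(x)=\prod_{c=1}^q(1-c^2x^2)^{2q},\qquad \deg p\le L:=6q^2.$$
Put $\delta=1/(4L^2)$, and take sup norms on $[0,\delta]$. We have $|p(1/N)|\le K$ whenever $1/N\le\delta$, and these points are $\delta^2$-dense in $[0,\delta]$.

Markov's inequality states that $\|p'\|\le2L^2\delta^{-1}\|p\|$. Hence $\|p\|\le K+\|p\|/2$, and repeated application gives $\|p^{(i)}\|\le2K(8L^4)^i$.

The function $1/D$ is bounded by an absolute constant on the complex disk $|x|\le2\delta$. Cauchy's estimates now give $\|(p/D)^{(i)}\|\le C_iKq^{8i}$.

Taylor's theorem proves the claim for $N\ge1/\delta$. For smaller $N$, it follows from $q^8/N\ge1/144$ and the bounds on $R$ and the $r_i$. ∎

For $\phi\in\mathcal S_1$ put $Z_N(\phi)=\operatorname{Tr}\phi(U)-N\tau(\phi)$. For a scalar polynomial $p$, let $a_p(w)$ be the sum of its coefficients over the class $w$. Then $Z_N(p)=\sum_wa_p(w)\operatorname{Tr}w(U)$, and (T1) and (T2) give
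$$\sum_wj(w)|a_p(w)|^2=\lim_N\operatorname{Var}Z_N(p)\le C(\operatorname{Lip}p)^2.$$
Thus $p\mapsto a_p$ extends continuously to a map $\phi\mapsto a_\phi$ from $\mathcal S_1$ into the weighted space $\ell^2(\mathcal C,j)$. The form $Q$ is continuous on this space.

**Proposition 9.** Let $\phi\in\mathcal S_1$.

1. $\sup_N\|Z_N(\phi)\|_\psi<\infty$.
2. If $\|a\|_\star<\infty$, then $\mathbb Ee^{Z_N(\phi)+X_N(a)}\to e^{Q(a_\phi+a)/2}$.
3. $\mathbb Ee^{Z_N(\phi)}$ has a complete asymptotic expansion in $1/N$.
4. If $\kappa\ne0$, then $\mathbb E\big[e^{Z_N(\phi)}\prod_i(\det U_i)^{\kappa_i}\big]=O(N^{-\infty})$.

*Proof.* Let $p$ have degree at most $q$. Apply Lemma 8 to $R(N)=N^{-1}\mathbb EZ_N(p)$, with $K=2\|p\|$ and $J=1$. Here $r_0=0$ by (T2), so $|\mathbb EZ_N(p)|\le Cq^8\|p\|$. Together with (T1), this gives $\|Z_N(p)\|_\psi\le Cq^8\|p\|_L$.

Apply this bound to the successive differences of the approximants $p_n$ of $\phi$, and sum. We obtain
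$$\sup_N\|Z_N(\phi)-Z_N(p_n)\|_\psi=O(n^{-\infty}).\tag{7}$$
This proves part 1. Part 2 follows from (T2) when $\phi$ is a polynomial and $a$ is finitely supported. The general case follows from (2), (5) and (7).

Put $F_{n,N}=\sum_{l\le n}Z_N(p_n)^l/l!$. By (2) and (7),
$$\sup_N\mathbb E\big|e^{Z_N(\phi)}-F_{n,N}\big|=O(n^{-\infty}).\tag{8}$$
Apply Lemma 8 to $\mathbb EF_{1,N}$, and to each $\mathbb E(F_{n,N}-F_{n-1,N})$ with $q=n^2$ and $K=O(n^{-\infty})$. Both the coefficients and the remainder bounds are summable in $n$. This proves part 3.

If $\kappa_i\ne0$ and $n^2<N$, then averaging over scalar rotations of $U_i$ shows that
$$\mathbb E\Big[F_{n,N}\prod_l(\det U_l)^{\kappa_l}\Big]=0.$$
Taking $n=\lceil\sqrt N\rceil-1$ in (8) proves part 4. ∎

## 7. Proof of Theorem 4

**Constructing a logarithm.** Put $P'=P\oplus x_1^{-\kappa_1}\cdots x_g^{-\kappa_g}\oplus I$. The $K_1$-class of $\lambda(P')$ is zero. If the identity block is large enough, $\lambda(P')$ therefore lies in the identity component of $GL_m(C_r^*(\Gamma))$, where $m$ is the size of $P'$. So it is a finite product of exponentials.

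Approximating the exponents, we find polynomials $q_1,\dots,q_r$ such that
$$b=e^{-q_r}\cdots e^{-q_1}P'-I\in\mathcal S_m\quad\text{satisfies}\quad\|\lambda(b)\|<\tfrac14.$$
Let $\chi:\mathbb R\to[0,1]$ be smooth, equal to $1$ on $[0,\frac14]$ and to $0$ on $[\frac12,\infty)$. Then $\tilde b=b\,\chi(b^*b)$ satisfies $\|\tilde b\|^2\le\frac12$ in the full $C^*$-norm. By Lemma 7, $q_{r+1}=\log(I+\tilde b)$ belongs to $\mathcal S_m$. Define
$$\phi=\sum_{i=1}^{r+1}\operatorname{Tr}_mq_i,\qquad \Omega_N=\{U:\|b(U)\|<\tfrac12\}.$$

On $\Omega_N$ we have $\tilde b(U)=b(U)$. Hence $P'(U)=e^{q_1(U)}\cdots e^{q_{r+1}(U)}$, which gives (1).

Likewise $\lambda(P')=e^{\lambda(q_1)}\cdots e^{\lambda(q_{r+1})}$. The Fuglede–Kadison determinant is multiplicative, and $\log\Delta(e^q)=\operatorname{Re}(\operatorname{Tr}\otimes\tau)(q)$. Therefore $\operatorname{Re}\tau(\phi)=\log\Delta(P')=\log\Delta(P)$.

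Choose a polynomial $p$ with $\|b-p\|<\frac1{16}$. By (T3) and boundedness, $\mathbb E\|p(U)\|<\frac5{16}$ for large $N$. On $\Omega_N^c$ we have $\|p(U)\|>\frac7{16}$. The function $\|p(U)\|$ has Lipschitz constant at most $\operatorname{Lip}p$, so (T1) gives $\mathbb P(\Omega_N^c)\le Ce^{-cN}$.

**Removing the exceptional set.** Now let $\phi$ and $\Omega_N$ be any choices with the stated properties. Following [JRR], choose a smooth real function $h$ with $h\ge\log$ on $(0,\|P\|^2]$ and $h=\log$ on the spectrum of $\lambda(P^*P)$. Then $\theta=\operatorname{Tr}_kh(P^*P)$ lies in $\mathcal S_1$, and $\tau(\theta)=2\log\Delta(P)$. Thus, for every $U$,
$$|\det P(U)|^2\le\Delta(P)^{2N}e^{Z_N(\theta)}.$$
By Proposition 9(1) and (2), both $E_0^{-N}\det P(U)$ and $e^{Z_N(\phi)}$ are bounded in $L^4$. Hölder's inequality and (1) give
$$\Big\|E_0^{-N}\det P(U)-e^{Z_N(\phi)}\prod_i(\det U_i)^{\kappa_i}\Big\|_2\le C\,\mathbb P(\Omega_N^c)^{1/4}\le Ce^{-c'N}.$$
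All three conclusions now follow from Proposition 9. For the third, we also use that $e^{X_N(a)}$ is bounded in $L^2$, by (5). ∎

## 8. Proof of Theorem 5

**Step 1: the coefficients of the logarithm.** Put $b(w)=j(w)a_\phi(w)$. Let $w=sv$ be cyclically reduced, with first letter $s$. We claim that
$$b(w)=\operatorname{Tr}A_sG(v)-\operatorname{Tr}A_{s^{-1}}G(svs).\tag{9}$$

For skew-Hermitian $T$, let $\partial_T$ differentiate along $s(U)\mapsto e^{tT}s(U)$. Extend $\partial_T$ complex-linearly in $T$. The function $\operatorname{Tr}\phi(U)$ is $C^1$, being a limit of smooth functions in Lipschitz norm. Differentiating (1) on $\Omega_N$ gives
$$\tfrac1N\,\partial_T\operatorname{Tr}\phi(U)=\tfrac1N\operatorname{Tr}\Big[P(U)^{-1}\big(A_s\otimes Ts(U)-A_{s^{-1}}\otimes s(U)^{-1}T\big)\Big].\tag{10}$$
Now substitute $T=w(U)^{-1}$ and let $N\to\infty$.

By (T3), polynomial approximations of $\lambda(P)^{-1}$ also approximate $P(U)^{-1}$ in norm, with probability tending to one. By (T2), the right side of (10) therefore converges in probability to the right side of (9).

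For a cyclically reduced word $u$,
$$\partial_T\operatorname{Tr}u(U)=\sum_{u'}\operatorname{Tr}Tu'(U)-\sum_{u''}\operatorname{Tr}Tu''(U).$$
Here $u'$ runs over the rotations of $u$ beginning with $s$, and $u''$ over those ending with $s^{-1}$, both with multiplicity. No $u''$ equals $w$. Exactly $j(w)$ of the $u'$ equal $w$ if $u$ is conjugate to $w$, and none do otherwise.

Hence, for a polynomial $p$, the quantity $N^{-1}\partial_T\operatorname{Tr}p(U)$ converges in probability to $j(w)a_p(w)$. Replacing $p$ by $\phi$ changes this quantity by at most $2\operatorname{Lip}(\phi-p)$. So the left side of (10) converges to $b(w)$, proving (9).

**Step 2: cutting an edge.** We use the finite-rank commutator of a half-tree projection, an idea from [PV, JV]. The operator $\lambda(P)$ is unitarily equivalent to the operator $\mathbf P$ on $\ell^2(\Gamma;\mathbb C^k)$ with kernel $A_{x^{-1}y}$. Its inverse $\mathbf G$ has kernel $G(x^{-1}y)$.

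Let $utv$ be a reduced word, with $t\in\Sigma$. Remove the edge $\{u,ut\}$ from the Cayley tree, and let $\Theta$ project onto the component containing $ut$. The commutator $[\mathbf P,\Theta]$ has the entry $A_t$ at $(u,ut)$, the entry $-A_{t^{-1}}$ at $(ut,u)$, and no others. Taking the $(e,utv)$ entry of $[\mathbf G,\Theta]=-\mathbf G[\mathbf P,\Theta]\mathbf G$ gives
$$G(utv)=-G(u)A_tG(v)+G(ut)A_{t^{-1}}G(tv).\tag{11}$$

For letters $s,t$ and a reduced word $svt$, put
$$K(s,v,t)=\begin{pmatrix}G(v)&G(vt)\\G(sv)&G(svt)\end{pmatrix},\qquad J_s=\begin{pmatrix}-A_s&0\\0&A_{s^{-1}}\end{pmatrix}.$$
Applying (11) to each entry gives
$$K(s,vtv',r)=K(s,v,t)\,J_t\,K(t,v',r)$$
whenever $svtv'r$ is reduced. Equation (9) says that $b(sv)=-\operatorname{Tr}J_sK(s,v,s)$. Since $M_{s,t}=J_sK(s,e,t)$, every cyclically reduced word satisfies
$$b(s_1\cdots s_n)=-\operatorname{Tr}\big(M_{s_1,s_2}M_{s_2,s_3}\cdots M_{s_n,s_1}\big).\tag{12}$$

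**Step 3: summation.** Apply (12) to $w$ and to $w^{-1}$, transposing the product for $w^{-1}$. This gives
$$\operatorname{Tr}\mathcal B^n=\sum_w b(w)b(w^{-1}),$$
where the sum is over cyclically reduced words of length $n$. A class $w$ of length $n$ contains $n/j(w)$ such words. Therefore
$$Q(a_\phi)=\sum_{n\ge1}\frac{\operatorname{Tr}\mathcal B^n}{n}.$$
The series converges absolutely, because $a_\phi\in\ell^2(\mathcal C,j)$. Hence the identity
$$\det(I-z\mathcal B)=\exp\Big(-\sum_{n\ge1}\frac{z^n\operatorname{Tr}\mathcal B^n}{n}\Big)$$
extends from small $z$ to the closed unit disk. The determinant has no zeros there, so $\mathcal B$ has spectral radius less than $1$. Taking $z=1$ gives the formula for $E_1$. ∎

**Example.** Let $q=2g-1$ and $P=z-\sum_{s\in\Sigma}s$, where $z\notin[-2\sqrt q,2\sqrt q]$. Write $z=\zeta^{-1}+q\zeta$ with $|\zeta|<q^{-1/2}$. The Green function of the tree is $G(u)=\zeta^{|u|+1}/(1-\zeta^2)$, so (9) gives $b(w)=-\zeta^{|w|}$. There are $q^n+1+(g-1)(1+(-1)^n)$ cyclically reduced words of length $n$, which determines $E_1$.

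We may take $\phi=h(\sum_s s)$, with $h(t)$ a branch of $\log(z-t)$ near the interval. Then $\frac d{dz}\log E_0=G(e)$, and $E_0\sim z$ at infinity. We obtain
$$\mathbb E\det\Big(z-\sum_{i=1}^g(U_i+U_i^*)\Big)=\frac{\big(\zeta^{-1}(1-\zeta^2)^{1-g}\big)^N}{\sqrt{(1-q\zeta^2)(1-\zeta^2)(1-\zeta^4)^{g-1}}}\,\big(1+O(1/N)\big).$$
Similar non-backtracking determinants appear as corrections to the Bethe approximation for graph covers [Mo].
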